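\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Asymptotic Profiles and Optimal Support]{Harmonic moments, asymptotic profiles and optimal location of the support for porous medium diffusion on manifolds}
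\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behaviour of nonnegative solutions to
\[
\partial_t u-\Delta u^m=0,\qquad m>1,
\]
on a complete Riemannian manifold, without any symmetry. The $L^1$-distance between two solutions converges to the norm of the difference of their data in the dual of the bounded harmonic functions. Hence the mass determines the asymptotics if and only if the manifold has the Liouville property. In general, the mass has to be replaced by a quotient of Green potentials. In pinched negative curvature the support at time $t$ lies between two superlevel sets of the Green function, both of height comparable to $t^{-1/(m-1)}$. In hyperbolic space we find the profile of non-radial solutions explicitly, and we locate their free boundary up to an error that tends to zero.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
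\begin{center}
\begin{minipage}{11cm}
\small\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}

\noindent The subject of this paper is the behaviour as $t\to\infty$ of solutions to the Cauchy problem
\begin{equation}\label{CP}
\left\{
\begin{array}{ll}
\partial_t u-\Delta u^m=0 & \text{in } M\times(0,\infty),\\[3pt]
u(\cdot,0)=u_0 & \text{in } M.
\end{array}\right.
\end{equation}
Here $m>1$, the datum $u_0\ge0$ is integrable, and $M$ is a complete, connected, noncompact Riemannian manifold of dimension $N\ge2$. Throughout, $\beta:=1/(m-1)$.

\vskip0.2cm\noindent In $\R^N$ every solution approaches the Barenblatt solution with the same mass, see Friedman and Kamin \cite{FK} and \cite[Chapter 18]{Vbook}. The classical proofs rest on dilations, which a manifold does not have. For the hyperbolic space $\HH^N$, V\'azquez \cite{V15} constructed the fundamental solution and showed that it is governed by an explicit travelling wave in the variable $\log t$. A non-radial solution with compact support can be trapped between radial ones, and this locates its free boundary up to a bounded error. Since almost all of the mass lies at bounded distance from the free boundary, such information does not identify the profile in $L^1$.

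\vskip0.2cm\noindent For variable curvature the known results are mainly estimates. Smoothing effects were proved in \cite{GM} for negative curvature and in \cite{GMoP} for nonnegative Ricci curvature. Grillo, Muratori and V\'azquez \cite{GMV1} obtained upper and lower bounds from radial barriers. In pinched negative curvature these place the free boundary between spheres of radii $c_1\log t$ and $c_2\log t$. When the curvature diverges superquadratically, the same authors found a separable asymptotic profile in the uniform norm \cite{GMV2}. Finite speed of propagation on general manifolds is treated in \cite{GS}. The recent characterizations of nonlinear Harnack inequalities in \cite{EK,El} concern doubling measures, and so exclude exponential volume growth.

\vskip0.2cm\noindent More is known for the heat equation. Solutions approach a multiple of the heat kernel if the Ricci curvature is nonnegative \cite{GPZ}. This fails for non-radial data on $\HH^N$ and on other symmetric spaces \cite{V22,APZ}, where the mass must be replaced by a function \cite{Pa}. For \eqref{CP}, the problem of finding what replaces Barenblatt's asymptotics has remained open as far as we know, even for non-radial data on $\HH^N$. We solve it here on every complete manifold.

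\subsubsection*{Applications}
Bounded harmonic functions are constant if $M$ is parabolic, or if its metric is bi-Lipschitz to one with nonnegative Ricci curvature \cite{SC}. On all these manifolds, Theorem \ref{thm:distance} shows that any two solutions of equal mass merge in $L^1$, whatever the volume growth. On $\HH^N$ it shows that two radial solutions with equal mass and different centres never merge.

\subsection*{Plan of the paper}
With no assumption on the curvature, we obtain
\begin{enumerate}
\item[1] the conservation of all bounded harmonic moments;
\item[2] the limit of the distance between two solutions, and the asymptotic profile.
\end{enumerate}
In the presence of a spectral gap, we go on to
\begin{enumerate}
\item[3] the shape of the support;
\item[4] the exact position of the free boundary in $\HH^N$.
\end{enumerate}

\subsection*{Energy estimates and potentials}
We build on the method of Ciani, Vespri and Vestberg \cite{CVV} for doubly nonlinear anisotropic equations in $\R^N$, which develops that of \cite{DMV}. They test the equation with regularized powers of the solution, and run a De Giorgi iteration on sets that avoid the support of the datum. The iteration is started with an ultracontractive bound, and the outcome is seen to be optimal by comparison with the mass.

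We keep this scheme and replace the mass by the Green potential $Gu_0$. The energy estimates give the conservation laws (Lemma \ref{lem:moments}). The iteration, started with the inequality $\int_0^tu^m\d s\le Gu_0$, bounds the support from outside (Lemma \ref{lem:DG}). Ultracontractivity bounds it from inside (Lemma \ref{lem:ultra}). The further ingredient is a comparison between the potentials of two solutions, one of which is delayed by a fixed time. Potentials and time shifts were used by Pierre \cite{Pi} to prove uniqueness for measure data. Here the delay is removed, for large times, by the monotonicity of B\'enilan and Crandall \cite{BC}.

\subsection*{Harmonic moments and asymptotic profiles}
For $f\in L^1(M)$ let
\[
\norm{f}_{\mathcal H}:=\sup\Big\{\int_M fh\d x\ :\ \Delta h=0,\ |h|\le1\Big\}.
\]

\begin{theo}\label{thm:distance}
Let $u,v$ be the solutions with nonnegative data $u_0,v_0\in L^1(M)$. Then
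\begin{equation}\label{eq:distance}
\lim_{t\to\infty}\norm{u(t)-v(t)}_1=\norm{u_0-v_0}_{\mathcal H}.
\end{equation}
In particular, the limit vanishes for all pairs of data with equal mass if and only if every bounded harmonic function on $M$ is constant.
\end{theo}

\noindent This is a nonlinear counterpart of Derriennic's formula for Markov chains \cite{De}. Stochastic completeness is not required. Theorem \ref{thm:distance} settles the parabolic case. On the remaining manifolds, a single reference solution still describes the others, provided that its mass is adjusted from point to point. Let $\K$ be the set of nonnegative, bounded, compactly supported functions that do not vanish almost everywhere.

\begin{theo}\label{thm:profile}
Let $M$ be non-parabolic, let $u_0,v_0\in\K$ and set $\Lambda:=Gu_0/Gv_0$. Then
\[
\lim_{t\to\infty}\int_M\big|u(x,t)-\Lambda(x)\,v\big(x,\Lambda(x)^{m-1}t\big)\big|\d x=0 .
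\]
\end{theo}

\subsection*{Shape of the support}
Let $\lambda_1$ be the bottom of the spectrum of $-\Delta$. We consider the following condition:
\begin{equation}\label{geom}
\begin{gathered}
\text{the metric is bi-Lipschitz to one with Ricci curvature bounded below,}\\
\inf_{x\in M}|B(x,1)|>0,\qquad \lambda_1>0 .
\end{gathered}
\end{equation}
It holds when $M$ is \emph{pinched}, that is, simply connected with sectional curvature between two negative constants.

\begin{theo}\label{thm:support}
Assume \eqref{geom} and let $u_0\in\K$. There are $c,C>0$, depending on $M$, $m$ and $u_0$, such that for all $t\ge2$
\begin{equation}\label{eq:support}
\big\{Gu_0\ge Ct^{-\beta}(\log t)^{\beta+1}\big\}\subset\{u(t)>0\}\subset\big\{Gu_0\ge c\,t^{-\beta}\big\}.
\end{equation}
If $M$ is pinched, \eqref{eq:support} holds without the logarithmic factor.
\end{theo}

\noindent Far from the support of $u_0$, the potential $Gu_0$ is comparable to the Green function $G(o,\cdot)$ with a fixed pole $o$. The support is thus essentially a ball of radius $\beta\log t$ for the Green distance $-\log G$. Balls of this kind also describe internal diffusion limited aggregation on groups of exponential growth \cite{BB}.

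\subsection*{The hyperbolic space}
Let $k:=N-1$, and let $(r,\theta)\in(0,\infty)\times\Sp^k$ be polar coordinates in $\HH^N$. The Poisson kernel at $y=(r',\theta')$ is $P(y,\theta)=(\cosh r'-\theta\cdot\theta'\sinh r')^{-k}$, and its mean over $\theta$ is $1$. We set
\begin{equation}\label{def:front}
\begin{gathered}
\mm(\theta):=\int_{\HH^N}P(y,\theta)u_0(y)\d y,\qquad \gamma:=\frac\beta k,\qquad A:=\frac{|\Sp^k|\,\Gamma(\beta+1)}{2^k\,m^\beta\,k^{2\beta+1}},\\
b(\theta):=\frac1k\log\frac{\mm(\theta)}{A},\qquad R(\theta,t):=\gamma\log t+b(\theta),\qquad
\PP(r,\theta,t):=\Big(\frac{(R(\theta,t)-r)_+}{mkt}\Big)^{\beta}.
\end{gathered}
\end{equation}

\begin{theo}\label{thm:hyp}
Let $M=\HH^N$.
\begin{enumerate}
\item[(i)] For every nonzero, nonnegative $u_0\in L^1(\HH^N)$ we have $\norm{u(t)-\PP(t)}_1\to0$ as $t\to\infty$.
\item[(ii)] If $u_0\in\K$, then $t^\beta|u-\PP|\to0$ uniformly on $\{|r-R(\theta,t)|\le L\}$ for every $L>0$. Moreover, for every $\varepsilon>0$ and all sufficiently large $t$,
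\begin{equation}\label{eq:front}
\{r\le R(\theta,t)-\varepsilon\}\subset\{u(t)>0\}\subset\{r\le R(\theta,t)+\varepsilon\}.
\end{equation}
\end{enumerate}
\end{theo}

\subsection*{Optimality of the results}
Since \eqref{eq:distance} is an identity, the bounded harmonic moments are exactly the information about the datum that survives in $L^1$. On pinched manifolds the two inclusions in \eqref{eq:support} match up to the constants. These cannot be taken independent of $m$ in $\HH^N$, where \eqref{eq:front} gives their common asymptotic value. We do not know whether some logarithmic factor is needed under \eqref{geom} alone.

\subsection{Structure of the paper}
Sections \ref{sec:notation} and \ref{sec:setting} contain the notation and the results that we quote. The energy estimates and conservation laws are in Section \ref{sec:energy}, and potentials are studied in Section \ref{sec:potentials}. Theorems \ref{thm:distance} and \ref{thm:profile} are proved in Section \ref{sec:cauchy}, and Theorems \ref{thm:support} and \ref{thm:hyp} in Section \ref{sec:support}.

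\section{Notation}\label{sec:notation}

{\small\begin{itemize}
\item Integrals over $M$ are taken with respect to the Riemannian measure. The measure of $E$ is $|E|$, the norm of $L^q(M)$ is $\norm{\cdot}_q$, and $u(t)=u(\cdot,t)$.
\vskip0.15cm
\item $L^1_+$ is the cone of nonnegative integrable functions, and $\X:=L^1_+\cap L^\infty(M)$.
\vskip0.15cm
\item If $M$ is non-parabolic, $G(x,y)$ is its minimal positive Green function, and
\[Gf:=\int_MG(\cdot,y)f(y)\d y=\int_0^\infty e^{s\Delta}f\d s.\]
\item For a solution $u$ we write $w_u(t):=\int_0^tu^m\d s$, or simply $w(t)$. In the non-parabolic case, $U(t):=G(u(t))$ and $V(t):=G(v(t))$ are the potentials of the solutions $u$ and $v$.
\vskip0.15cm
\item The letters $c$ and $C$ stand for positive constants, independent of $x$ and $t$, whose value may change.
\end{itemize}}

\section{Setting and Preliminaries}\label{sec:setting}

We use the standard $L^1$ theory of \eqref{CP}, see \cite{BS,CL} and \cite[Chapters 5, 7, 9 and 10]{Vbook}. Its construction needs only an exhaustion by smooth bounded domains and the density of $C_c^\infty(M)$ in $H^1(M)$, so it applies on any complete manifold. For $f\in\X$ and $\tau>0$ there is a unique $z=J_\tau f\in\X$ such that $z^m\in H^1(M)$ and $z-\tau\Delta z^m=f$. The map $J_\tau$ preserves order, is a contraction in $L^1$, and does not increase the $L^1$ and $L^\infty$ norms.

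\begin{defin}
For $u_0\in\X$ let $u_j:=J_\tau^ju_0$, so that
\begin{equation}\label{scheme}
u_j-u_{j-1}=\tau\Delta u_j^m .
\end{equation}
The solution to \eqref{CP} is $u(t)=S_tu_0:=\lim_{\tau\to0}u_{\lceil t/\tau\rceil}$. The limit exists in $L^1(M)$, locally uniformly in $t$. The maps $S_t$ extend by continuity to an order preserving semigroup of contractions on $L^1_+$.
\end{defin}

For $u_0\in\X$ the function $u$ is a bounded weak solution, it is continuous for $t>0$, and $u^m\in L^2(0,T;H^1(M))$ for every $T$. It is also the increasing limit of the solutions to the homogeneous Dirichlet problems on an exhaustion of $M$. Therefore it lies above the subsolutions of those problems, and below the nonnegative weak supersolutions of \eqref{CP}. Integration in time gives
\begin{equation}\label{baiocchi}
\Delta w(t)=u(t)-u_0 .
\end{equation}
By homogeneity,
\begin{equation}\label{scaling}
S_t(\ell u_0)=\ell\,u(\ell^{m-1}t)\qquad\text{for }\ell>0 .
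\end{equation}
The left-hand side is nondecreasing in $\ell$. As observed in \cite{BC}, this means that
\begin{equation}\label{BC}
t\mapsto t^\beta u(x,t)\quad\text{is nondecreasing.}
\end{equation}
In particular the sets $\{u(t)>0\}$ increase with $t$, and $\{w(t)>0\}\subset\{u(t)>0\}$. We often use the identity $\beta m=\beta+1$.

\subsection{Auxiliary tools}
We need two iteration lemmas, see \cite[Lemmas 6.1 and 7.1]{Gi}.

\begin{lem}\label{lem:iter}
\textup{(i)} Let $Y\ge0$ be bounded on $[r_0,r_1]$, and suppose that $Y(r)\le\frac12Y(r')+D(r'-r)^{-q}$ whenever $r_0\le r<r'\le r_1$. Then $Y(r_0)\le C(q)D(r_1-r_0)^{-q}$.

\textup{(ii)} Let $0\le Y_{n+1}\le Da^nY_n^{1+\delta}$, with $D,\delta>0$ and $a>1$. If $Y_0\le D^{-1/\delta}a^{-1/\delta^2}$, then $Y_n\to0$.
\end{lem}

The local analysis under \eqref{geom} is taken from \cite{SC}.

\begin{lem}\label{lem:local}
Assume \eqref{geom}. There are $\kappa\in(0,1)$ and $C$ such that, for every ball $B$ of radius at most $1$,
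\begin{equation}\label{sobolev}
\Big(\fint_B|f|^{\frac2{1-\kappa}}\d x\Big)^{1-\kappa}\le C\fint_B\big(|\nabla f|^2+f^2\big)\d x,\qquad f\in H^1_0(B).
\end{equation}
On balls of bounded radius, the following hold with uniform constants: volume doubling, the Poincar\'e inequality, the Harnack inequality, and the weak Harnack inequality $\fint_Bh\d x\le C\inf_Bh$ for nonnegative superharmonic functions $h$ on $M$. The heat kernel is bounded at time $1$, and hence $\norm{e^{s\Delta}f}_\infty\le Ce^{-\lambda_1s}\norm f_1$ for $s\ge1$.
\end{lem}

Finally we recall the Martin compactification, see \cite{An90}. It is needed only for Theorem \ref{thm:profile}.

\begin{lem}\label{lem:martin}
Let $M$ be non-parabolic and $o\in M$. There are a metrizable compactification $\widehat M=M\cup\partial M$ and a probability measure $\omega_o$ on $\partial M$ with the following properties.
\begin{enumerate}
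\item[(i)] As $x\to\xi\in\partial M$, the quotient $G(\cdot,x)/G(o,x)$ converges locally uniformly to a positive harmonic function $K(\cdot,\xi)$, which depends continuously on $\xi$.
\item[(ii)] Brownian motion started at $y$ converges almost surely, at the end of its lifetime, to a point of $\partial M$ with law $K(y,\cdot)\,\omega_o$.
\item[(iii)] The map $f\mapsto\int_{\partial M}K(\cdot,\xi)f(\xi)\d\omega_o(\xi)$ is an isometry of $L^\infty(\omega_o)$ onto the bounded harmonic functions.
\end{enumerate}
\end{lem}

\section{Energy estimates and harmonic moments}\label{sec:energy}

The next estimate is the form that the general energy inequality of \cite{CVV} takes for \eqref{CP}, when the test function is a power of the solution.

\begin{lem}\label{lem:energy}
Let $u_0\in\X$ and $\sigma\in(0,m]$. For every compactly supported Lipschitz function $\eta$ and every $t>0$,
\begin{equation}\label{energy}
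\sup_{s\le t}\int_M\eta^2u(s)^{1+\sigma}\d x+\int_0^t\!\!\int_M\eta^2\big|\nabla u^{\frac{m+\sigma}2}\big|^2\d x\d s
\le C\int_M\eta^2u_0^{1+\sigma}\d x+C\int_0^t\!\!\int_Mu^{m+\sigma}|\nabla\eta|^2\d x\d s,
\end{equation}
where $C=C(m,\sigma)$.
\end{lem}

\begin{proof}
Let $\mu=\sigma/m$ and $f(z)=z(z+\varepsilon)^{\mu-1}$ for $z\ge0$. Then $f'(z)\ge\mu(z+\varepsilon)^{\mu-1}$ and $f(z)^2/f'(z)\le\mu^{-1}z^{1+\mu}$. Testing \eqref{scheme} with $\eta^2f(u_j^m)$ and using Young's inequality, we get
\[
\int_M(u_j-u_{j-1})f(u_j^m)\eta^2\d x+\frac{\tau\mu}2\int_M(u_j^m+\varepsilon)^{\mu-1}|\nabla u_j^m|^2\eta^2\d x\le\frac{2\tau}\mu\int_Mu_j^{m+\sigma}|\nabla\eta|^2\d x .
\]
Let $\varepsilon\to0$. By convexity, $(1+\sigma)(u_j-u_{j-1})u_j^\sigma\ge u_j^{1+\sigma}-u_{j-1}^{1+\sigma}$. We sum over $j$ and let $\tau\to0$, using weak lower semicontinuity for the gradient term.
\end{proof}

The heat flow may lose mass on a complete manifold. For $m>1$ the choice $\sigma=m-1$ rules this out, and gives more.

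\begin{lem}\label{lem:moments}
Let $u_0\in L^1_+$ and let $h$ be bounded and harmonic. Then $\int_Mu(t)h\d x=\int_Mu_0h\d x$ for all $t>0$. In particular $\norm{u(t)}_1=\norm{u_0}_1$.
\end{lem}

\begin{proof}
We may assume that $u_0\in\X$ and $|h|\le1$. By completeness there are compactly supported Lipschitz functions $0\le\eta_n\uparrow1$ with $|\nabla\eta_n|\le1/n$. Using them in \eqref{energy} with $\sigma=m-1$, we see that $z:=u^{m-1/2}$ belongs to $L^2(0,t;H^1(M))$.

Testing $\Delta h=0$ with $h\varphi^2$ gives
\begin{equation}\label{hardy}
\int_M\varphi^2|\nabla h|^2\d x\le4\int_M|\nabla\varphi|^2\d x
\end{equation}
for $\varphi\in C_c^\infty(M)$, and hence for $\varphi\in H^1(M)$. Now test \eqref{CP} with $h\eta_n$. Since $\int_M\nabla(\eta_nu^m)\cdot\nabla h\d x=0$, we obtain
\[
\int_M(u(t)-u_0)h\eta_n\d x=\int_0^t\!\!\int_M\big(u^m\nabla h-h\nabla u^m\big)\cdot\nabla\eta_n\d x\d s .
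\]
We have $u^m=u^{1/2}z$ and $|\nabla u^m|\le2u^{1/2}|\nabla z|$. By the Cauchy--Schwarz inequality and \eqref{hardy}, the modulus of the right-hand side is at most
\[
\frac Cn\big(t\norm{u_0}_1\big)^{\frac12}\Big(\int_0^t\!\!\int_M|\nabla z|^2\d x\d s\Big)^{\frac12},
\]
which tends to zero as $n\to\infty$.
\end{proof}

\section{Comparison of potentials}\label{sec:potentials}

The first lemma involves only the potential of a difference, so it also makes sense on parabolic manifolds.

\begin{lem}\label{lem:comparison}
Let $u_0,v_0\in\X$, and let $Z_0\in L^2(M)$ satisfy $-\Delta Z_0=u_0-v_0$. If $E\ge0$ is harmonic and $Z_0\le E$, then
\[
Z_0-w_u(t)+w_v(t)\le E\qquad\text{for all }t>0 .
\]
\end{lem}

\begin{proof}
Let $u_j,v_j$ be given by \eqref{scheme}, and define $Z_j:=Z_{j-1}-\tau(u_j^m-v_j^m)$. Then $Z_j\in L^2(M)$ and $-\Delta Z_j=u_j-v_j$. Suppose that $Z_{j-1}\le E$. On the set $D=\{Z_j>E\}$ we have $Z_j>Z_{j-1}$, and therefore $u_j<v_j$. By Kato's inequality, $z:=(Z_j-E)_+\in H^1_{\rm loc}(M)$ satisfies
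\[
\Delta z\ge(v_j-u_j)\chi_D\ge0 .
\]
Hence $\int_M\eta_n^2|\nabla z|^2\d x\le4n^{-2}\norm z_2^2$, with $\eta_n$ as in the previous proof. Since $z\le|Z_j|$, the norm is finite and $z$ is constant. Thus $\Delta z=0$, which forces $|D|=0$. By induction $Z_j\le E$ for all $j$, and we let $\tau\to0$.
\end{proof}

\begin{lem}\label{lem:potential}
Let $M$ be non-parabolic and $u_0\in\K$. Then for all $t>0$
\begin{equation}\label{potential}
U(t)=Gu_0-w(t),\qquad \big(t^\beta u(t)\big)^m\le\beta\,t^\beta U(t).
\end{equation}
Moreover, $U(t)$ decreases to zero locally uniformly as $t\to\infty$.
\end{lem}

\begin{proof}
By \eqref{baiocchi}, both $w(t)$ and $\Delta w(t)$ are in $L^2(M)$. As $M$ is complete, $w(t)$ belongs to the domain of the self-adjoint Laplacian, so that
\[
w(t)-e^{T\Delta}w(t)=\int_0^Te^{s\Delta}(u_0-u(t))\d s .
\]
Harmonic functions in $L^2(M)$ are constant and $|M|=\infty$. Hence $e^{T\Delta}w(t)\to0$ in $L^2(M)$ as $T\to\infty$, and monotone convergence gives the identity in \eqref{potential} almost everywhere. Both sides are continuous, so it holds everywhere. Next, by \eqref{BC},
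\[
U(t)\ge\int_t^\infty u(s)^m\d s\ge\big(t^\beta u(t)\big)^m\int_t^\infty s^{-\beta-1}\d s ,
\]
which is the inequality in \eqref{potential}. This argument is due to Bonforte and V\'azquez \cite{BV}.

It follows that $-\Delta U(t)=u(t)\le(\beta Gu_0/t)^{1/m}$ tends to zero locally uniformly. By interior estimates, $U(t)$ decreases locally uniformly to a nonnegative harmonic function. This function lies below the potential $Gu_0$, so it is zero.
\end{proof}

\section{Asymptotics of solutions to the Cauchy problem}\label{sec:cauchy}

\subsection{The distance between two solutions}
We first consider data that differ by the Laplacian of a small test function.

\begin{lem}\label{lem:merge}
Let $u_0,v_0\in\X$ and $u_0-v_0=-\Delta\psi$, where $\psi\in C_c^\infty(M)$ and $|\psi|\le\min\{w_u(1),w_v(1)\}$. Then $\norm{u(t)-v(t)}_1\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
The function $Z_0=\psi-w_u(1)$ is nonpositive, and $-\Delta Z_0=u(1)-v_0$ by \eqref{baiocchi}. Lemma \ref{lem:comparison}, applied to the data $u(1)$ and $v_0$ with $E=0$, gives $\psi-w_u(t+1)+w_v(t)\le0$. The same holds with $u,v$ exchanged and $-\psi$ in place of $\psi$. Thus
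\[
w_v(t-1)\le w_u(t)-\psi\le w_v(t+1)\qquad\text{for }t>1 .
\]
Set $t':=t+\sqrt t+1$. Using the upper bound at time $t+\sqrt t$ and the lower bound at time $t$, we find
\[
\int_t^{t+\sqrt t}u^m\d s\le\int_{t-1}^{t'}v^m\d s .
\]
Let $q:=(t'/(t-1))^\beta$. By \eqref{BC} we have $u(s)\ge q^{-1}u(t)$ in the first integral and $v(s)\le q\,v(t')$ in the second. Therefore
\[
u(t)\le Q\,v(t'),\qquad Q:=q^2\big(1+2/\sqrt t\big)^{1/m}.
\]
Also $v(t)\le Q\,v(t')$ by \eqref{BC}. The functions $u(t)$, $v(t)$ and $v(t')$ all have mass $\norm{v_0}_1$, by Lemma \ref{lem:moments}. Hence
\[
\norm{u(t)-v(t)}_1\le\int_M\big(Qv(t')-u(t)\big)\d x+\int_M\big(Qv(t')-v(t)\big)\d x=2(Q-1)\norm{v_0}_1,
\]
and $Q\to1$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Since the $S_t$ are contractions, the limit $\varrho(u_0,v_0)$ in \eqref{eq:distance} exists. It defines a pseudometric on $L^1_+$ with $\varrho(u_0,v_0)\le\norm{u_0-v_0}_1$. Lemma \ref{lem:moments} gives $\varrho(u_0,v_0)\ge\norm{u_0-v_0}_{\mathcal H}$.

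Both sides of \eqref{eq:distance} are continuous in $L^1$. For the opposite inequality we may therefore assume that $u_0,v_0\in\X$ are continuous and strictly positive. By Weyl's lemma, the annihilator of $\Delta C_c^\infty(M)\subset L^1(M)$ consists of the bounded harmonic functions. The Hahn--Banach theorem then gives
\begin{equation}\label{HB}
\norm{u_0-v_0}_{\mathcal H}=\inf\big\{\norm{u_0-v_0+\Delta\varphi}_1:\varphi\in C^\infty_c(M)\big\}.
\end{equation}
Fix $\varphi\in C_c^\infty(M)$, a smooth bounded connected open set $\Omega\supset\supp\varphi$, and $a>0$ such that $u_0,v_0\ge2a$ in $\Omega$. For $0\le j\le n$ define
\[
f_j:=v_0+\tfrac jn(u_0-v_0),\qquad \tilde f_j:=f_j-\tfrac1n\Delta\varphi .
\]
If $n$ is large, all these functions belong to $\X$ and are at least $a$ in $\Omega$.

Let $0<\phi\le1$ be a first Dirichlet eigenfunction of $\Omega$, with eigenvalue $\lambda$. The function $z=a\exp(-\lambda a^{m-1}t)\phi^{1/m}$ satisfies
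\[
\partial_tz=-\lambda a^{m-1}z\le-\lambda z^m=\Delta z^m .
\]
It thus lies below the solutions with data $f_j$ and $\tilde f_j$. For all these solutions, $w(1)\ge c$ on $\supp\varphi$, with $c>0$ independent of $j$ and $n$. If $n\ge\norm\varphi_\infty/c$, Lemma \ref{lem:merge} applies with $\psi=\varphi/n$ and yields $\varrho(\tilde f_j,f_j)=0$. Consequently
\[
\varrho(u_0,v_0)\le\sum_{j=0}^{n-1}\varrho(f_{j+1},\tilde f_j)\le\sum_{j=0}^{n-1}\norm{f_{j+1}-\tilde f_j}_1=\norm{u_0-v_0+\Delta\varphi}_1 .
\]
Together with \eqref{HB}, this proves \eqref{eq:distance}. The last assertion follows, since a nonconstant bounded harmonic function has different integrals against two suitable data of equal mass.
\end{proof}

\subsection{The profile}
Let $M$ be non-parabolic. With $u_0\in\K$ we associate the measure
\[
\d\omega_{u_0}(\xi):=\Big(\int_MK(y,\xi)u_0(y)\d y\Big)\d\omega_o(\xi)
\]
on $\partial M$. Its total mass is $\norm{u_0}_1$. It records where the mass of the solution ends up.

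\begin{lem}\label{lem:escape}
As $t\to\infty$, the measures $u(t)\d x$ converge weakly on $\widehat M$ to $\omega_{u_0}$.
\end{lem}

\begin{proof}
Let $\varphi\in C(\widehat M)$ and $h:=\int_{\partial M}K(\cdot,\xi)\varphi(\xi)\d\omega_o(\xi)$. Lemma \ref{lem:moments} shows that $\int_Mhu(t)\d x=\int_{\partial M}\varphi\d\omega_{u_0}$. It is therefore enough to prove that $\int_Du(t)\d x\to0$ for each of the open sets $D=\{x\in M:|\varphi-h|>\varepsilon\}$.

Let $e(y)$ be the probability that Brownian motion from $y$ visits $D$. The function $e$ is superharmonic and equals $1$ on $D$. By Lemma \ref{lem:martin}(ii) and martingale convergence, $\varphi-h$ tends to zero along almost every path. Thus, if $(\Omega_n)$ exhausts $M$, the probability of visiting $D$ after leaving $\Omega_n$ tends to zero. This says that the greatest harmonic minorant of $e$ vanishes. By the Riesz decomposition, $e=G\nu$ for a measure $\nu\ge0$, and so
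\[
\int_Du(t)\d x\le\int_Me\,u(t)\d x=\int_MU(t)\d\nu .
\]
The last integral is finite for $t=0$. It tends to zero by Lemma \ref{lem:potential} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
By Lemma \ref{lem:martin}(i), $\Lambda$ extends to a positive continuous function on $\widehat M$, and $\omega_{u_0}=\Lambda\,\omega_{v_0}$. For a constant $\ell>0$ let $v_\ell(x,t):=\ell v(x,\ell^{m-1}t)$. By \eqref{scaling} this is the solution with datum $\ell v_0$, and it is nondecreasing in $\ell$. Lemma \ref{lem:escape} gives
\[
v_\ell(t)\d x\rightharpoonup\ell\,\omega_{v_0},\qquad(u(t)-v_\ell(t))\d x\rightharpoonup(\Lambda-\ell)\,\omega_{v_0}.
\]
Every weak limit point of $|u(t)-v_\ell(t)|\d x$ therefore dominates $|\Lambda-\ell|\,\omega_{v_0}$. By Theorem \ref{thm:distance} and Lemma \ref{lem:martin}(iii), the two measures have the same total mass. Hence
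\[
|u(t)-v_\ell(t)|\d x\rightharpoonup|\Lambda-\ell|\,\omega_{v_0}.
\]
Let $0<\varepsilon<\min\Lambda$. Choose a finite continuous partition of unity $(\zeta_i)$ on $\widehat M$ and numbers $\ell_i\ge\min\Lambda$ such that $|\Lambda-\ell_i|\le\varepsilon$ on $\supp\zeta_i$. By monotonicity in $\ell$,
\[
\int_M|u(x,t)-v_{\Lambda(x)}(x,t)|\d x\le\sum_i\int_M\zeta_i\Big(|u(t)-v_{\ell_i}(t)|+v_{\ell_i+\varepsilon}(t)-v_{\ell_i-\varepsilon}(t)\Big)\d x .
\]
The right-hand side converges to a limit which is at most $3\varepsilon\norm{v_0}_1$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Support of solutions}\label{sec:support}

In this section \eqref{geom} is in force, so that $M$ is non-parabolic.

\subsection{Manifolds with a spectral gap}
We begin with a local criterion for vanishing. The second half of its proof is the iteration of \cite{CVV}. The first half lowers the exponent in the smallness condition to $m$, which is the one controlled by the potential.

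\begin{lem}[De Giorgi-type]\label{lem:DG}
For each $\rho\in(0,1]$ there is $\varepsilon_\rho>0$, depending only on $\rho$, $m$ and $M$, with the following property. If $u_0\in\X$ vanishes in $B=B(x,\rho)$ and
\[
t^\beta\fint_Bw(t)\d y\le\varepsilon_\rho,
\]
then $u=0$ in $B(x,\rho/4)\times(0,t]$.
\end{lem}

\begin{proof}
Replacing $u$ by the solution $s\mapsto t^\beta u(ts)$, we may assume that $t=1$. We normalize the measure so that $|B|=1$, and set
\[
Y(r):=\int_0^1\!\!\int_{B(x,r)}u^{m+1}\d y\d s,\qquad X(r):=\int_0^1\!\!\int_{B(x,r)}u^{m+1+2\kappa}\d y\d s .
\]
Given $\rho/4\le r<r'\le\rho$, take a cutoff $\eta$ which equals $1$ on $B(x,r)$, is supported in $B(x,r')$, and satisfies $|\nabla\eta|\le2/(r'-r)$. H\"older's inequality, \eqref{sobolev} and \eqref{energy} with $\sigma=1$ give
\begin{equation}\label{gain}
X(r)\le\sup_{s\le1}\Big(\int_B\eta^2u^2\d y\Big)^\kappa\int_0^1\Big(\int_B\big(\eta u^{\frac{m+1}2}\big)^{\frac2{1-\kappa}}\d y\Big)^{1-\kappa}\d s
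\le C\Big(\frac{Y(r')}{(r'-r)^2}\Big)^{1+\kappa}.
\end{equation}

We use \eqref{gain} twice. First, interpolation between the exponents $m$ and $m+1+2\kappa$, followed by Young's inequality, shows that
\[
Y(r)\le X(r)^{\frac1{1+2\kappa}}\,\varepsilon_\rho^{\frac{2\kappa}{1+2\kappa}}\le\tfrac12Y(r')+C(r'-r)^{-\frac{2(1+\kappa)}\kappa}\varepsilon_\rho^2 .
\]
Since $u$ is bounded, Lemma \ref{lem:iter}(i) yields $Y(\rho/2)\le C(\rho)\varepsilon_\rho^2$.

Second, H\"older's inequality gives $Y(r)\le X(r)^{(m+1)/(m+1+2\kappa)}$. Hence the numbers $Y_n:=Y\big(\frac\rho4(1+2^{-n})\big)$ satisfy
\[
Y_{n+1}\le C(\rho)\,4^{(1+\delta)n}\,Y_n^{1+\delta},\qquad\delta=\frac{\kappa(m-1)}{m+1+2\kappa}>0 .
\]
If $\varepsilon_\rho$ is small enough, Lemma \ref{lem:iter}(ii) shows that $Y(\rho/4)=0$. The claim follows from the continuity of $u$.
\end{proof}

The inner bound comes from the decay of the potential. Combined with \eqref{potential}, the next lemma also recovers the ultracontractive bound $\norm{u(t)}_\infty\le C(t^{-1}\log t)^\beta$ of \cite{V15,GM}.

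\begin{lem}\label{lem:ultra}
If $u_0\in\K$, then $\norm{U(t)}_\infty\le Ct^{-\beta}(\log t)^{\beta+1}$ for all $t\ge2$.
\end{lem}

\begin{proof}
We split the integral $U(t)=\int_0^\infty e^{s\Delta}u(t)\d s$ at $T=1+\beta\lambda_1^{-1}\log t$. Lemma \ref{lem:local} gives
\[
\norm{U(t)}_\infty\le T\norm{u(t)}_\infty+Ct^{-\beta}\norm{u_0}_1 .
\]
By \eqref{potential}, the finite number $y=t^\beta\norm{U(t)}_\infty$ satisfies $y\le T(\beta y)^{1/m}+C$. Thus $y\le CT^{\beta+1}$.
\end{proof}

On pinched manifolds the logarithm is removed with the help of a linear estimate.

\begin{lem}\label{lem:pinched}
Let $M$ be pinched, $u_0\in\K$, $g=Gu_0$ and $\mu\in(0,1)$. Then $G(g^\mu)\le Cg^\mu$.
\end{lem}

\begin{proof}
The function $g$ is positive, of class $C^1$, and harmonic outside a compact set. By the gradient estimate of \cite{CY}, $\log g$ is Lipschitz on $M$. By Harnack's inequality, $g$ is comparable to $G(o,\cdot)$ outside a compact set.

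Ancona's inequality \cite{An87} states that $G(o,z')\le CG(o,z)G(z,z')$ if $z$ lies on the geodesic from $o$ to $z'$, at distance at least $1$ from both ends. Also, $G(z,z')\to0$ uniformly as $d(z,z')\to\infty$, by comparison with constant curvature. Hence there is $L$ such that every ball $B(z,L-1)$ contains a point $z'$ with $g(z')\le g(z)/2$. Since $\log g$ is Lipschitz, the Poincar\'e inequality gives $\int_B|\nabla\log g|^2\d y\ge c$ for every ball $B$ of radius $L$.

Let $f:=\mu(1-\mu)g^\mu|\nabla\log g|^2$. For the same balls we have $\int_Bf\d y\ge c\sup_Bg^\mu$. The weak Harnack inequality for $G(x,\cdot)$ now yields
\[
\int_BG(x,y)g(y)^\mu\d y\le C\inf_BG(x,\cdot)\,\sup_Bg^\mu\le C\int_BG(x,y)f(y)\d y .
\]
Summing over a cover of $M$ with bounded overlap, we obtain $G(g^\mu)\le CGf$. Finally $-\Delta g^\mu=f+\mu g^{\mu-1}u_0\ge f$, so that $Gf\le g^\mu$ by the minimality of $G$.
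\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Let $g=Gu_0$. If $d(x,\supp u_0)\ge2$, then \eqref{potential} and Harnack's inequality give $w(t)\le g\le Cg(x)$ in $B(x,1)$. By Lemma \ref{lem:DG}, $u(x,t)=0$ whenever $g(x)<ct^{-\beta}$. The remaining points form a bounded set, on which $g\ge c$ once $c$ is small. This proves the second inclusion in \eqref{eq:support}.

For the first, recall that $u(x,t)>0$ as soon as $w(x,t)=g(x)-U(x,t)>0$. The inclusion is then a consequence of Lemma \ref{lem:ultra}. If $M$ is pinched, \eqref{potential} and Lemma \ref{lem:pinched} with $\mu=1/m$ give
\[
t^\beta U(t)=G\big(t^\beta u(t)\big)\le G\big((\beta t^\beta g)^{1/m}\big)\le C(t^\beta g)^{1/m}.
\]
The right-hand side is smaller than $t^\beta g$ wherever $t^\beta g$ exceeds a suitable constant.
\end{proof}

\subsection{The case $M=\HH^N$}
We use the notation \eqref{def:front}, and write $\mm_{u_0}$ when the datum has to be specified. The Green function with pole at the origin is
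\[
G_o(r)=\frac1{|\Sp^k|}\int_r^\infty\frac{\mathrm ds}{\sinh^ks}=\frac{2^k+o(1)}{k|\Sp^k|}\,e^{-kr}\qquad\text{as }r\to\infty .
\]
As $r\to\infty$ we have $d((r,\theta),y)-r\to-\frac1k\log P(y,\theta)$, uniformly in $\theta$ and locally uniformly in $y$. For $u_0\in\K$ it follows that
\begin{equation}\label{farfield}
Gu_0(r,\theta)/G_o(r)\to\mm(\theta)\quad\text{uniformly in }\theta ,
\end{equation}
and $\mm$ is continuous and positive. If $f\ge0$ is radial, the mean value property gives
\begin{equation}\label{newton}
\mm_f\equiv\norm f_1,\qquad Gf(r)=|\Sp^k|\int_0^\infty G_o(\max\{r,s\})f(s)\sinh^ks\d s\le\norm f_1G_o(r).
\end{equation}

The travelling wave of \cite{V15} has the profile $F(\xi):=\big((-\xi)_+/(mk)\big)^\beta$, which solves $(F^m)'=-\gamma F$. For $a\in\R$ set
\[
W_a(r,t):=t^{-\beta}F(r-\gamma\log t-a).
\]
Thus $\PP(r,\theta,t)=W_{b(\theta)}(r,t)$. Since $k\gamma=\beta$, we have in the weak sense
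\[
\partial_tW_a-\Delta W_a^m=\beta\,t^{-1}(\coth r-1)W_a\ge0 .
\]
The constant in \eqref{def:front} is $A=2^{-k}|\Sp^k|\int_\R F(\zeta)e^{k\zeta}\d\zeta$. Hence $\norm{W_a(t)}_1\le Ae^{ka}$, with equality in the limit $t\to\infty$. By \eqref{newton} and dominated convergence, if $t\to\infty$ and $r-\gamma\log t\to\xi$, then
\begin{equation}\label{wavepot}
t^\beta\,G(W_a(t))(r)\to\UU(\xi-a),\qquad\UU(\xi):=\frac1k\int_\R e^{-k(\xi-\zeta)_+}F(\zeta)\d\zeta .
\end{equation}
We show that, in each direction, the potential of a non-radial solution behaves like that of one of these waves.

\begin{lem}\label{lem:direction}
Let $u_0\in\K$. Let $t_n\to\infty$ and $x_n=(r_n,\theta_n)$, with $\theta_n\to\theta_0$ and $r_n-R(\theta_n,t_n)\to\xi\in\R$. Then
\[
t_n^\beta\,w(x_n,t_n)\to\WW(\xi):=\frac1k\int_\xi^\infty\big(e^{k(\zeta-\xi)}-1\big)F(\zeta)\d\zeta .
\]
\end{lem}

\begin{proof}
\emph{Step 1: comparison in one direction.} Let $v_0\in\K$ satisfy $\mm_{u_0}(\theta_0)<\mm_{v_0}(\theta_0)$. By \eqref{farfield}, $Gu_0\le Gv_0$ in a hyperbolic half-space $H$ whose boundary at infinity is a small cap $\Sigma$ centred at $\theta_0$. Consider the harmonic function
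\[
E(x):=\frac2{|\Sp^k|}\int_{\Sp^k\setminus\Sigma}P(x,\theta)\d\theta .
\]
It is twice the visual measure of $\Sp^k\setminus\Sigma$ seen from $x$, so $E\ge1$ outside $H$. The formula for $P$ shows that $E(x_n)\le Ce^{-kr_n}\le Ct_n^{-\beta}$ for large $n$.

Let $s>0$. Since $U(s)\le Gu_0$, we have $U(s)-Gv_0\le\norm{U(s)}_\infty E$ in all of $\HH^N$. The left-hand side is in $L^2$ because $\lambda_1>0$. Lemma \ref{lem:comparison} and \eqref{potential} therefore give
\begin{equation}\label{directional}
U(x_n,t+s)\le V(x_n,t)+C\norm{U(s)}_\infty t_n^{-\beta}\qquad\text{for all }s,t>0 ,
\end{equation}
with $C$ independent of $s$, $t$ and $n$. If instead $\mm_{u_0}(\theta_0)>\mm_{v_0}(\theta_0)$, then \eqref{directional} holds with $U$ and $V$ exchanged.

\emph{Step 2: choice of $v_0$.} Take $v_0=W_a(T)$ with $T$ large, and let $\varepsilon_T:=Ae^{ka}-\norm{v_0}_1$, which tends to zero as $T\to\infty$. As $W_a$ is a supersolution, $W_a(t+T)-v(t)$ is nonnegative. It is radial, and by Lemma \ref{lem:moments} its mass is at most $\varepsilon_T$. Thus \eqref{newton} gives
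\begin{equation}\label{radialpot}
G(W_a(t+T))-\varepsilon_TG_o\le V(t)\le G(W_a(t+T)).
\end{equation}
Write $b_0=b(\theta_0)$, so that $\mm_{u_0}(\theta_0)=Ae^{kb_0}$. If $a>b_0$ and $T$ is large, Step 1 applies. We use \eqref{directional} with $t=t_n-s$, and then \eqref{radialpot} and \eqref{wavepot}, to get
\[
\limsup_{n\to\infty}t_n^\beta U(x_n,t_n)\le\UU(\xi+b_0-a)+C\norm{U(s)}_\infty .
\]
If $a<b_0$, the exchanged inequality with $t=t_n$ gives in the same way
\[
\liminf_{n\to\infty}t_n^\beta U(x_n,t_n)\ge\UU(\xi+b_0-a)-\varepsilon_T\lim_{n\to\infty}t_n^\beta G_o(r_n)-C\norm{V(s)}_\infty .
\]
We let $s\to\infty$, using Lemma \ref{lem:ultra}, then $T\to\infty$, and finally $a\to b_0$. This proves that $t_n^\beta U(x_n,t_n)\to\UU(\xi)$. On the other hand, by \eqref{farfield} and the formula for $A$,
\[
t_n^\beta\,Gu_0(x_n)\to\frac{2^kA}{k|\Sp^k|}\,e^{-k\xi}=\frac1k\int_\R e^{k(\zeta-\xi)}F(\zeta)\d\zeta .
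\]
Since $w=Gu_0-U$, the claim follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
We start with (ii). By the compactness of $\Sp^k$, Lemma \ref{lem:direction} shows that
\begin{equation}\label{wlimit}
t^\beta w(r,\theta,t)-\WW\big(r-R(\theta,t)\big)\to0\quad\text{uniformly on }D_L(t):=\{|r-R(\theta,t)|\le L\},
\end{equation}
for every $L$. The function $\WW$ is positive on $(-\infty,0)$ and vanishes on $[0,\infty)$.

\emph{Inner inclusion.} By \eqref{wlimit} there is $t_1$ such that, for all $t\ge t_1$, we have $w(t)>0$ on $\{r=R(\theta,t)-\varepsilon\}$. Hence $u(t)>0$ there. The positivity sets increase, so $u(t)>0$ on $\{R(\theta,t_1)-\varepsilon\le r\le R(\theta,t)-\varepsilon\}$. By Theorem \ref{thm:support}, the remaining compact set is also covered for large $t$.

\emph{Outer inclusion.} For $r\ge R(\theta,t)+L$ we have $t^\beta w\le t^\beta Gu_0\le Ce^{-kL}$. Together with \eqref{wlimit}, this shows that $t^\beta w\to0$ uniformly on $\{r\ge R(\theta,t)\}$. Let $\rho=\min\{1,\varepsilon/2\}$, and let $x\in\{r\ge R(\theta,t)+\varepsilon\}$. The angle under which $B(x,\rho)$ is seen from the origin tends to zero as $t\to\infty$, and $b$ is uniformly continuous. For $t$ large, independently of $x$, this ball therefore lies in $\{r\ge R(\theta,t)\}$ and misses $\supp u_0$. Lemma \ref{lem:DG} gives $u(x,t)=0$, which completes the proof of \eqref{eq:front}.

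\emph{Convergence near the free boundary.} For every $\lambda>0$, whether larger or smaller than $1$, \eqref{BC} implies
\[
t^\beta\big(w(\lambda t)-w(t)\big)\ge\beta^{-1}(1-\lambda^{-\beta})\big(t^\beta u(t)\big)^m .
\]
Let $(x_n,t_n)$ be as in Lemma \ref{lem:direction}. Taking $\lambda=2$, we see that $(t_n^\beta u(x_n,t_n))^m$ is bounded. Any of its limit points $y$ satisfies
\[
\lambda^{-\beta}\WW(\xi-\gamma\log\lambda)-\WW(\xi)\ge\beta^{-1}(1-\lambda^{-\beta})\,y\qquad\text{for all }\lambda>0 .
\]
Equality holds at $\lambda=1$, so the derivatives of the two sides agree there. This gives
\[
y=-\beta\WW(\xi)-\gamma\WW'(\xi)=\gamma\int_\xi^\infty F(\zeta)\d\zeta=F(\xi)^m .
\]
Hence $t^\beta|u-\PP|\to0$ uniformly on $D_L(t)$, and (ii) is proved.

\vskip0.1cm\noindent We turn to (i), first for $u_0\in\K$. Since $|D_L(t)|\le C(L)t^\beta$, part (ii) shows that $\int_{D_L(t)}|u-\PP|\d x\to0$. The mean of $\mm$ over $\Sp^k$ is $\norm{u_0}_1$. Therefore $\norm{\PP(t)}_1\le\norm{u_0}_1$, and
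\[
\int_{D_L(t)}\PP(t)\d x\to(1-\delta_L)\norm{u_0}_1,\qquad\delta_L:=\frac{\int_{-\infty}^{-L}F(\zeta)e^{k\zeta}\d\zeta}{\int_\R F(\zeta)e^{k\zeta}\d\zeta}.
\]
As $\norm{u(t)}_1=\norm{u_0}_1$, we obtain $\limsup_{t\to\infty}\norm{u(t)-\PP(t)}_1\le2\delta_L\norm{u_0}_1$, and we let $L\to\infty$.

Finally, let $\PP_{u_0}$ and $\PP_{v_0}$ be the profiles of two nonzero data in $L^1_+$. The function $W_a$ is nondecreasing in $a$, and $\sinh^kr\le2^{-k}e^{kr}$. Integrating along each ray, we find
\[
\norm{\PP_{u_0}(t)-\PP_{v_0}(t)}_1\le\fint_{\Sp^k}|\mm_{u_0}-\mm_{v_0}|\d\theta\le\norm{u_0-v_0}_1 .
\]
Since $S_t$ is also a contraction and $\K$ is dense in $L^1_+$, (i) holds for all data.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{An87} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987).

\bibitem{An90} A. Ancona, \emph{Th\'eorie du potentiel sur les graphes et les vari\'et\'es}, in: Lecture Notes in Math. 1427, Springer, 1990.

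\bibitem{APZ} J.-Ph. Anker, E. Papageorgiou, H.-W. Zhang, \emph{Asymptotic behavior of solutions to the heat equation on noncompact symmetric spaces}, J. Funct. Anal. 284 (2023).

\bibitem{BC} Ph. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.

\bibitem{BB} S. Blach\`ere, S. Brofferio, \emph{Internal diffusion limited aggregation on discrete groups having exponential growth}, Probab. Theory Related Fields 137 (2007).

\bibitem{BV} M. Bonforte, J. L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015).

\bibitem{BS} H. Brezis, W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973).

\bibitem{CY} S. Y. Cheng, S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

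\bibitem{CVV} S. Ciani, V. Vespri, M. Vestberg, \emph{Boundedness, ultracontractive bounds and optimal evolution of the support for doubly nonlinear anisotropic diffusion}, arXiv preprint, 2023.

\bibitem{CL} M. G. Crandall, T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971).

\bibitem{De} Y. Derriennic, \emph{Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires}, Ann. Inst. H. Poincar\'e Sect. B 12 (1976).

\bibitem{DMV} F. G. D\"uzg\"un, S. Mosconi, V. Vespri, \emph{Anisotropic Sobolev embeddings and the speed of propagation for parabolic equations}, J. Evol. Equ. 19 (2019).

\bibitem{El} T. Elenius, \emph{Characterization of intrinsic parabolic Harnack inequalities for doubly nonlinear equations of slow diffusion type}, arXiv:2610.32496.

\bibitem{EK} T. Elenius, J. Kinnunen, \emph{Doubling measures, Poincar\'e inequalities and parabolic Harnack inequalities for a doubly nonlinear equation}, arXiv:2605.27665.

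\bibitem{FK} A. Friedman, S. Kamin, \emph{The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. 262 (1980).

\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GPZ} A. Grigor'yan, E. Papageorgiou, H.-W. Zhang, \emph{Asymptotic behavior of the heat semigroup on certain Riemannian manifolds}, in: From Classical Analysis to Analysis on Fractals, Birkh\"auser, 2023.

\bibitem{GS} A. Grigor'yan, Ph. S\"urig, \emph{Finite propagation speed for Leibenson's equation on Riemannian manifolds}, Comm. Anal. Geom. 32 (2024).

\bibitem{GMoP} G. Grillo, D. D. Monticelli, F. Punzo, \emph{The porous medium equation on noncompact manifolds with nonnegative Ricci curvature: a Green function approach}, J. Differential Equations (2025).

\bibitem{GM} G. Grillo, M. Muratori, \emph{Smoothing effects for the porous medium equation on Cartan--Hadamard manifolds}, Nonlinear Anal. 131 (2016).

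\bibitem{GMV1} G. Grillo, M. Muratori, J. L. V\'azquez, \emph{The porous medium equation on Riemannian manifolds with negative curvature. The large-time behaviour}, Adv. Math. 314 (2017).

\bibitem{GMV2} G. Grillo, M. Muratori, J. L. V\'azquez, \emph{The porous medium equation on Riemannian manifolds with negative curvature: the superquadratic case}, Math. Ann. 373 (2019).

\bibitem{Pa} E. Papageorgiou, \emph{$L^p$ asymptotics for the heat equation on symmetric spaces for non-symmetric solutions}, Int. Math. Res. Not. (2025).

\bibitem{Pi} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982).

\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).

\bibitem{Vbook} J. L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford Univ. Press, 2007.

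\bibitem{V15} J. L. V\'azquez, \emph{Fundamental solution and long time behavior of the porous medium equation in hyperbolic space}, J. Math. Pures Appl. 104 (2015).

\bibitem{V22} J. L. V\'azquez, \emph{Asymptotic behaviour for the heat equation in hyperbolic space}, Comm. Anal. Geom. 30 (2022).

\end{thebibliography}

\end{document}
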